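\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}

\title{Semisimplicity of Quantum $K$-Rings of Classical Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

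\begin{document}
\maketitle

\begin{abstract}
We determine which Grassmannians of classical type have generically semisimple small quantum $K$-ring. All of them do, except for the symplectic Grassmannians $\IG(k,3k-2)$ with $k\geq4$ and the orthogonal Grassmannians $\OG(k,3k+2)$ with $k\geq2$. The exceptions are exactly the classical Grassmannians that are $2$-Fano and not Hermitian symmetric. For each of them the spectrum has a single non-reduced point, whose length we compute.

In particular, small quantum $K$-theory is semisimple for infinitely many homogeneous spaces whose small quantum cohomology is not. The proof attaches a rational plane curve to each solution of the Bethe equations and differentiates it in the Novikov variable.
\end{abstract}

\section*{Introduction}

The small quantum $K$-ring $QK(X)$ of Givental and Lee \cite{Giv,Lee} deforms the tensor product on $K(X)$ by Euler characteristics on spaces of rational curves in $X$. When $X$ has Picard rank one, it is a finite free algebra over $\C[[Q]]$. A basic structural question is whether it becomes a product of fields once $Q$ is inverted. If so, we call it \emph{generically semisimple}.

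For quantum cohomology of homogeneous spaces, this question has been studied at length. Chaput--Manivel--Perrin \cite{CMP} proved that the small ring is semisimple for minuscule and cominuscule spaces, and noticed that it is not for $\IG(2,6)$. Chaput--Perrin \cite{CP} found many more isotropic Grassmannians for which it fails. The non-reduced points for $\IG(2,2n)$ and $\OG(2,2n)$ were related to simple singularities in \cite{CKMPS,PS}. Semisimplicity is restored in big quantum cohomology, as Li--Liu--Yu--Zhang \cite{LLYZ} recently showed for every $G/P$.

The ring $QK(G/P)$ is also a deformation of small quantum cohomology, which is its associated graded ring. It therefore inherits semisimplicity whenever quantum cohomology has it. However, it has no additional parameters that could be chosen generically, so results on the big ring do not decide the remaining cases. The Schubert calculus of $QK(\IG(2,2n))$ was studied in \cite{BPX}, but we know of no earlier result on semisimplicity in these cases. We settle the question for every $G/P$ with $G$ classical and $P$ maximal. We call such a space a \emph{classical Grassmannian}.

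\begin{thm*}
Let $X$ be a classical Grassmannian. Then $QK(X)$ is generically semisimple unless $X$ appears in the table below. If $X$ appears there, the geometric generic fiber of $\Spec QK(X)$ has exactly one non-reduced point, of the indicated length.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
X & \text{range} & \text{length}\\ \hline
\IG(2a,\,6a-2) & a\geq2 & \binom{2a-1}{a}\\
\OG(2a+1,\,6a+5) & a\geq1 & \binom{2a+1}{a}\\
\OG(2a,\,6a+2) & a\geq1 & \frac{3a+1}{a+1}\binom{2a}{a}
\end{array}
\]
\end{thm*}

These varieties have been singled out before, for a different reason. A Fano manifold is \emph{$2$-Fano} if $\ch_2(T_X)$ is positive on every surface. Comparing the table with the computations of Araujo--Castravet \cite{AC} gives the following.

\begin{cor*}
The quantum $K$-ring of a classical Grassmannian fails to be generically semisimple if and only if the Grassmannian is $2$-Fano and is not Hermitian symmetric.
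\end{cor*}

The proof has two parts. We first describe $QK(X)$, for $X$ an isotropic Grassmannian, by one polynomial identity (with one extra generator in type $D$). This identity encodes Bethe equations of the kind predicted for symplectic Grassmannians by Gu--Mihalcea--Sharpe--Zou \cite{GMSZ}. We obtain them from difference equations for an abelianized $I$-function and collect them into a polynomial, a technique used for ordinary Grassmannians by Huq-Kuruvilla \cite{HK}. We do not assume any conjectural abelian/non-abelian correspondence for rings. The inputs from Gromov--Witten theory are the shift operator of Iritani--Milanov--Tonita \cite{IMT} and quasimap wall-crossing \cite{TY,ZZ}.

The second part is the main one. A point of the spectrum determines a parametrized curve $z\mapsto(A(z),B(z))$ in the plane. Contracting the form $d\log A\wedge d\log B$ with a first-order deformation of the point gives a multiple $\kappa\,dz/z$ of the invariant form. If $\kappa\neq0$ for the deformation $Q\partial_Q$, we show that the point is reduced. For isotropic $k$-planes in $\C^N$, the limit of this $\kappa$ as $Q\to0$ is $N-3k\pm2$, which accounts for the table. The argument is modeled on the lemma of Arbarello--Cornalba \cite{ArC}, by which a curve moving on a surface cannot have too many cusps.

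We do not treat exceptional groups or flag varieties of higher Picard rank.

\section{Quantum $K$-Rings of Isotropic Grassmannians}

\subsection{Semisimplicity}

All $K$-groups have complex coefficients. Let $\K$ be the field of Puiseux series in $Q$, an algebraic closure of $\C((Q))$.

\begin{mydef}
For $X=G/P$ of Picard rank one, $QK(X)$ is \emph{generically semisimple} if the algebra $QK(X)_\K:=QK(X)\otimes_{\C[[Q]]}\K$ is reduced.
\end{mydef}

This is equivalent to reducedness of $QK(X)$ itself. The structure constants are polynomials in $Q$ by \cite{ACT}, and so is the discriminant of the trace form. Thus a generically semisimple ring is semisimple at all but finitely many complex values of $Q$, and any other is semisimple at no value.

\begin{prop}\label{easy}
If $X$ is an ordinary Grassmannian or a maximal orthogonal Grassmannian, then $QK(X)$ is generically semisimple.
\end{prop}

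\begin{proof}
Filter $QK(X)$ by codimension of support, giving $Q$ degree equal to the Fano index. The filtration is separated, and the associated graded ring is small quantum cohomology \cite{BM}. This ring is reduced by \cite{CMP}. A nonzero nilpotent in $QK(X)$ would have a nonzero nilpotent initial form.
\end{proof}

\subsection{Basic setup}

From now on $V=\C^N$ carries a nondegenerate form, and $X$ is the variety of isotropic $k$-planes in $V$, with $k\geq1$. We put $\eps=1$ if the form is symplectic and $\eps=-1$ if it is symmetric. We assume $N\geq2k$ in the first case and $N\geq 2k+3$ in the second. Together with Proposition~\ref{easy}, this covers all classical Grassmannians. \emph{Type $D$} means that $\eps=-1$ and $N$ is even. Set
\[
 n:=\lfloor N/2\rfloor,\qquad h:=N-2k+2\eps .
\]
Then $h\geq1$, and $h$ is even in the symplectic case. Let $S$ be the tautological bundle. The line bundle $P:=\det S$ generates $\operatorname{Pic}X$.

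Let $G$ be $Sp(V)$ or $\operatorname{Spin}(V)$, with maximal torus $T$, and let $F$ be the fraction field of $R(T)$. The weights $\Lambda_1,\dots,\Lambda_N$ of $V$ are distinct, and they are permuted by inversion. Put
\[
 \Phi_T(z):=\prod_{a=1}^N(1-z/\Lambda_a)\in R(G)[z].
\]
The fixed points $w\in X^T$ are the isotropic coordinate subspaces. The characters $P|_w$ are distinct. Hence, if $M=|X^T|$, the classes $1,P,\dots,P^{M-1}$ form a basis of $K_T(X)\otimes F$, as in \cite[Lemma~1]{ACT}.

The module $K_G(X)$ is free over $R(G)$, and $K_T(X)$ and $K(X)$ are obtained from it by change of scalars. The $G$-equivariant quantum ring $QK_G(X)=K_G(X)[[Q]]$ is a subring of $QK_T(X)$ and specializes to $QK(X)$.

\subsection{The shift operator}

Let $L_1$ be the first cotangent line on $\overline M_{0,2}(X,d)$. The fundamental solution and the small $J$-function are
\[
 \mathsf T(\alpha):=\alpha+\sum_{d>0}Q^d\,(\operatorname{ev}_1)_*\frac{\operatorname{ev}_2^*\alpha}{1-qL_1},
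 \qquad J:=\mathsf T(1).
\]
Their $Q$-coefficients are rational in $q$. After expansion at $q=0$, the operators $\mathsf T^{\pm1}$ preserve $K_G(X)((q))[[Q]]$. The next statement is \cite[Corollary~2.9, Proposition~2.10]{IMT}; we follow the equivariant conventions of \cite[\S1.5]{ACT}.

\begin{thm}[Iritani--Milanov--Tonita]\label{imt}
One has $Pq^{Q\partial_Q}\circ\mathsf T=\mathsf T\circ\mathsf A\,q^{Q\partial_Q}$, where the $Q$-coefficients of the endomorphism $\mathsf A$ are polynomial in $q$. At $q=1$, the endomorphism $\mathsf A$ is quantum multiplication by a class $\widehat P$.
\end{thm}

\section{Bethe Equations and a Presentation}

\subsection{The abelianized $I$-function}

Let $x=(x_1,\dots,x_k)$, and put
\[
 e:=x_1\cdots x_k,\qquad \Delta(x):=\prod_{i<j}(1-x_i/x_j),\qquad (y)_m:=\prod_{l=1}^m(1-q^ly).
\]
For $d\in\Z_{\geq0}^k$, write $|d|=\sum_i d_i$ and $q^dx=(q^{d_i}x_i)_i$, and define
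\[
 H_d(x):=\prod_{i<j}\Bigl(-\frac{x_i}{x_j}\Bigr)^{d_i-d_j}q^{\binom{d_i-d_j}{2}}\cdot
 \frac{\prod'_{i,j}(x_ix_j)_{d_i+d_j}}{\prod_i\prod_{l=1}^{d_i}\Phi_T(q^lx_i)} .
\]
The product $\prod'$ runs over $i<j$ if $\eps=1$ and over $i\leq j$ if $\eps=-1$. For a symmetric Laurent polynomial $f$, set
\[
 I[f]:=\sum_d Q^{|d|}\,f(q^dx)\,\frac{\Delta(q^dx)}{\Delta(x)}\,H_d(x).
\]
For any integer $a$, we have
\begin{equation}\label{root}
 (-y)^aq^{\binom a2}\,\frac{1-q^ay}{1-y}
 =\frac{\prod_{l\leq a}(1-q^ly)}{\prod_{l\leq0}(1-q^ly)}\cdot
 \frac{\prod_{l\leq -a}(1-q^l/y)}{\prod_{l\leq0}(1-q^l/y)} .
\end{equation}
So $I[1]$ is the series of \cite{GY,Wen} for the ordinary Grassmannian, twisted by the Euler class of $\wedge^2S^\vee$ or $\operatorname{Sym}^2S^\vee$.

By \eqref{root}, each $Q$-coefficient of $I[f]$ is symmetric in $x$. Its poles along $x_i=x_j$ are at most simple, so they cancel. We may therefore take the $x_i$ to be the $K$-theoretic Chern roots of $S$. The expansion at $q=0$ then lies in $K_G(X)((q))[[Q]]$, and
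\begin{equation}\label{shift}
 I[f]=f(S)+O(Q),\qquad Pq^{Q\partial_Q}I[f]=I[ef].
\end{equation}

The following is the quasimap form of the polynomiality argument of \cite{GL}.

\begin{lem}\label{pairing}
For all symmetric Laurent polynomials $f,g$,
\[
 \chi_T\bigl(X,\,I[f](q)\cdot I[g](q^{-1})\bigr)\in R(T)[q^{\pm1}][[Q]].
\]
\end{lem}

\begin{proof}
Let $\Quot_m$ be the smooth projective scheme of subsheaves $\cS\subset V\otimes\cO_{\PP^1}$ of rank $k$ and degree $-m$. Let $\mathcal E$ be the vector bundle on it with fiber $H^0(\wedge^2\cS^\vee)$ if $\eps=1$, and $H^0(\operatorname{Sym}^2\cS^\vee)$ if $\eps=-1$. Let $\C^*$ act on $\PP^1$ with cotangent weight $q$ at $0$. We compute the Laurent polynomial
\begin{equation}\label{quot}
 \chi_{T\times\C^*}\bigl(\Quot_m,\ \lambda_{-1}(\mathcal E^\vee)\,f(\cS|_0)\,g(\cS|_\infty)\bigr)
\end{equation}
by localization.

The fixed points are the sheaves $\bigoplus_i x_i\otimes\cO(-d_i[0]-d_i'[\infty])$, where the $x_i$ are $k$ distinct weights of $V$ and $|d|+|d'|=m$. If these weights span a non-isotropic subspace, then $\mathcal E$ has a trivial weight and the contribution is zero. Otherwise they define a point $w\in X^T$. The tangent space is $\chi(\cS^\vee\otimes V)-\chi(\cS^\vee\otimes\cS)$, and
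\[
 \chi\bigl(\cO(a[0]+b[\infty])\bigr)=1+\sum_{l=1}^aq^{-l}+\sum_{l=1}^bq^{l},
\]
where $\sum_{l=1}^a$ means $-\sum_{l=a+1}^0$ for $a<0$. Accordingly, the contribution is the product of three factors: $1/\lambda_{-1}(T_w^\vee X)$, the $d$th term of $I[f](q)|_w$, and the $d'$th term of $I[g](q^{-1})|_w$. Hence \eqref{quot} is the coefficient of $Q^m$ in the statement.
\end{proof}

\subsection{Degree bounds}

We use the following case of genus-zero quasimap wall-crossing \cite{ZZ}, in its torus-equivariant form; see also \cite{TY}. Suppose a smooth projective $X$ is a GIT quotient of an affine local complete intersection, with the group acting freely on the semistable locus. Let $I$ be its small quasimap $I$-function. If every positive-degree coefficient of $(1-q)I$ is regular at $q=0$ and vanishes at $q=\infty$, then $I=J$.

\begin{prop}\label{mirror}
We have $I[1]=J$.
\end{prop}

\begin{proof}
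Let $W\subset\operatorname{Hom}(\C^k,V)$ be the scheme of maps with isotropic image. Its stratum of rank $j$ has dimension $j(k-j)+jN-j(j-\eps)/2$, which is strictly increasing for $0\le j\leq k$. So $W$ is an integral complete intersection, and $X=W/\!\!/GL_k$.

The quasimap graph space is the zero scheme of the natural section of $\mathcal E$ on $\Quot_m$, and its virtual structure sheaf is the Koszul class. The quasimap $I$-function is the contribution of the $\C^*$-fixed quasimaps with all base points at $0$. By the proof of Lemma~\ref{pairing}, it equals $I[1]$.

Restrict the $d$th term of $I[1]$ to a fixed point, where $d\neq0$, and put $\beta=\sum_i\binom{d_i+1}{2}$. The expression \eqref{root} is a polynomial in $q$ of degree $\binom{|a|+1}{2}$. Thus the term is regular at $q=0$. Its denominator has degree $N\beta$. For the numerator, we have
\[
 \binom{|d_i-d_j|+1}{2}+\binom{d_i+d_j+1}{2}
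 =d_i^2+d_j^2+\max(d_i,d_j)\leq2\binom{d_i+1}{2}+2\binom{d_j+1}{2},
\]
so the pairs $i<j$ contribute at most $2(k-1)\beta$. When $\eps=-1$, the pairs $i=j$ contribute $4\beta-|d|$. The total degree is therefore at most $-h\beta$ if $\eps=1$, and at most $-h\beta-|d|$ if $\eps=-1$. In both cases it is at most $-2$, and wall-crossing applies.
\end{proof}

\subsection{Difference equations}

Define
\[
 b_i(x,q):=(-1)^{k-1}q^{i-1}\,\frac{x_i^k}{e}\prod_{j\neq i}(1-qx_ix_j)\cdot
 \begin{cases}1,&\eps=1,\\ (1-qx_i^2)(1-q^2x_i^2),&\eps=-1.\end{cases}
\]
If $d+1_i$ is obtained from $d$ by raising $d_i$ by one, then
\begin{equation}\label{recurrence}
 \Phi_T(q^{d_i+1}x_i)\,H_{d+1_i}(x)=b_i(q^dx,q)\,H_d(x).
\end{equation}
The \emph{Bethe equations} are
\begin{equation}\label{bethe}
 \Phi_T(x_i)=Q\,b_i(x,1),\qquad i=1,\dots,k.
\end{equation}
The roots of $\Phi_T$ are simple. So for each $w\in X^T$, with an ordering $y=(y_1,\dots,y_k)$ of the weights of $S|_w$, there is a unique solution $x^w\in F[[Q]]^k$ equal to $y$ at $Q=0$.

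\begin{lem}\label{limit}
The $Q$-coefficients of $I[f]|_w\big/I[1]|_w$ are regular at $q=1$, and the value of this series at $q=1$ is $f(x^w)$.
\end{lem}

\begin{proof}
Let $\mathfrak o$ be the local ring of $F[x,q]$ at $x=y$, $q=1$. For $g\in\mathfrak o$, put
\[
 H[g]:=\sum_dQ^{|d|}g(q^dy,q)H_d(y)\in F(q)[[Q]].
\]
Let $\sigma_i$ be the automorphism $x_i\mapsto qx_i$ of $\mathfrak o$. Since $\Phi_T(y_i)=0$, equation \eqref{recurrence} gives
\[
 H[\Phi_T(x_i)\,g]=Q\,H[b_i\,\sigma_i g].
\]

Each $\Phi_T(x_i)$ is $x_i-y_i$ times a unit of $\mathfrak o$. Hence any $g\in\mathfrak o$ can be written as $g=g(y,q)+\sum_i\Phi_T(x_i)g_i$. With $g':=\sum_ib_i\,\sigma_ig_i\in\mathfrak o$, we obtain
\[
 H[g]=g(y,q)H[1]+Q\,H[g'],\qquad g(x^w,1)=g(y,1)+Q\,g'(x^w,1),
\]
the second identity by \eqref{bethe}. Iterating both identities shows that $H[g]/H[1]$ is regular at $q=1$, with value $g(x^w,1)$. The ratio in the statement is $H[f\Delta]/H[\Delta]$, and $\Delta(y)\neq0$.
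\end{proof}

\begin{prop}\label{hom}
There is an $R(G)[Q]$-algebra homomorphism
\[
 R(G)[Q][x_1^{\pm1},\dots,x_k^{\pm1}]^{S_k}\longrightarrow QK_G(X),\qquad f\longmapsto\widehat f,
\]
such that $\widehat f\equiv f(S)$ modulo $Q$, and $\widehat f=0$ whenever $f(x^w)=0$ for all $w\in X^T$.
\end{prop}

\begin{proof}
First let $f$ have complex coefficients, and put $a_f:=\mathsf T^{-1}I[f]$. Proposition~\ref{mirror} gives $a_1=1$. Theorem~\ref{imt} and \eqref{shift} give $a_{ef}=\mathsf A\,q^{Q\partial_Q}a_f$. So for $j\geq0$ the coefficients of $a_{e^j}$ are polynomial in $q$, and $a_{e^j}|_{q=1}=\widehat P^{\star j}$.

Write $I[f]=\sum_{j<M}c_jI[e^j]$ with $c_j\in F(q)[[Q]]$, and pair this identity with $I[e^l](q^{-1})$ for $0\le l<M$. By Lemma~\ref{pairing}, the result is a linear system for the $c_j$ over $F[q^{\pm1}][[Q]]$. Modulo $Q$ its matrix is $(\chi_T(X,P^{j+l}))$, which is invertible over $F$. Thus $c_j\in F[q^{\pm1}][[Q]]$.

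It follows that the $Q$-coefficients of $a_f=\sum_jc_ja_{e^j}$ are Laurent polynomials in $q$. They also lie in $K_G(X)((q))$. We can therefore define
\[
 \widehat f:=a_f|_{q=1}=\sum_{j<M}c_j|_{q=1}\,\widehat P^{\star j}\ \in\ QK_G(X),
\]
and extend linearly over $R(G)[Q]$.

Consider the algebra $\prod_wF[[Q]]$ and its element $\mathbf e=(e(x^w))_w$. The powers $\mathbf e^j$ with $j<M$ form a basis. Let $\Theta$ be the $F[[Q]]$-linear map to $(K_T(X)\otimes F)[[Q]]$ sending them to $\widehat P^{\star j}$. By Lemma~\ref{limit}, $f(x^w)=\sum_jc_j|_{q=1}\,e(x^w)^j$. Hence $\Theta\bigl((f(x^w))_w\bigr)=\widehat f$ for every $f$. In particular $\Theta(\mathbf e^j)=\widehat P^{\star j}$ for \emph{all} $j\geq0$, so $\Theta$ is multiplicative. The assertions follow.
\end{proof}

\subsection{The presentation}

For a monic polynomial $p(z)$ of degree $k$ with invertible constant term, put
\[
 p^*(z):=z^kp(1/z),\qquad e:=(-1)^kp(0),\qquad t:=-Q/p(0).
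\]
When $p=\prod_i(z-x_i)$, this agrees with the earlier meaning of $e$. Let $r(z)$ be a polynomial with $z^{N-2k}r(1/z)=(-1)^Nr(z)$. We impose the identity
\begin{equation}\label{relation}
 (1-z)^N-t\,(1-z^2)^{-\eps}\Bigl(z^kp^*(z)-(-1)^Nz^hp(z)\Bigr)=p(z)\,p^*(z)\,r(z).
\end{equation}
If $\eps=1$, the large bracket vanishes at $z=\pm1$, so the left side is always a polynomial. In type $D$ we add a generator $\xi$ and the relations
\begin{equation}\label{relationD}
 \xi^2=r(1),\qquad p(1)\,\xi=0.
\end{equation}

\begin{thm}\label{presentation}
Consider the $\C[Q]$-algebra generated by the coefficients of $p$ and $r$, by $e^{-1}$, and by $\xi$ in type $D$, subject to these relations. Then $QK(X)$ is its completion at the point given by $Q=0$ and
\begin{equation}\label{origin}
 p=(z-1)^k,\qquad r=(-1)^k(1-z)^{N-2k},\qquad \xi=0.
\end{equation}
\end{thm}

\begin{proof}
\emph{The identity \eqref{relation}.}
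Take $p=\prod_i(z-x_i)$. Let $\Psi(z)$ be the left side of \eqref{relation} with $\Phi_T(z)$ in place of $(1-z)^N$. It satisfies $z^N\Psi(1/z)=(-1)^N\Psi(z)$. The Bethe equations say that $\Psi(x_i)=0$. So at $x=x^w$, the polynomial $\Psi$ vanishes at the $2k$ elements $x_i^{\pm1}$, which are distinct modulo $Q$. The remainder of $\Psi$ on division by $pp^*$ thus vanishes at every $x^w$. Applying Proposition~\ref{hom} and dropping the hats, we get $\Psi=pp^*r$ in $QK_G(X)[z]$, where $r$ has the required symmetry. Its non-equivariant specialization is \eqref{relation}.

\smallskip
\emph{The class $\xi$.}
Extend scalars from $R(G)$ to its completion at the augmentation ideal. Then $K_G(X)$ becomes $\C[[\mathfrak t]]^{W_L}$, where $W_L$ is the Weyl group of the Levi subgroup. This is a power series ring. In the resulting quantum ring, $Q$ is a nonzerodivisor with regular quotient, so that ring is a regular local ring, hence a unique factorization domain.

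In type $D$, we have $\Phi_T(1)=\pi^2$, where $\pi$ is a constant multiple of the difference of the two half-spin characters. Setting $z=1$ in $\Psi=pp^*r$ gives $\pi^2=p(1)^2r(1)$. Therefore $p(1)$ divides $\pi$, and we put $\xi=\pi/p(1)$. Since $\pi$ specializes to zero, \eqref{relationD} holds in $QK(X)$.

\smallskip
\emph{Reduction modulo $Q$.}
We now have a homomorphism from the completed algebra $\mathcal R$ of the statement to $QK(X)$. Modulo $Q$, the polynomial $p$ is the characteristic polynomial of $S$, and $p(0)\,r=\lambda_{-z}(S^\perp/S)$. In type $D$, the element $\xi$ is a unit times the Euler class of $S^\perp/S$. These generate $\C[[\mathfrak t]]^{W_L}$ topologically, so $\mathcal R/Q\to K(X)$ is surjective.

To compare dimensions, substitute $z=(1-u)/(1+u)$, and define monic polynomials $\bar p,\bar r$ by
\begin{equation}\label{cayley}
 (1+u)^kp(z)=p(-1)\,\bar p(u),\qquad (1+u)^{N-2k}r(z)=r(-1)\,\bar r(u).
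\end{equation}
Then $(1+u)^kp^*(z)=p(-1)\bar p(-u)$, and $\bar r$ has the parity of $N$. Near \eqref{origin} we may use $\bar p$, $\bar r$ and $r(-1)$ as coordinates. At $Q=0$, the coefficient of $u^N$ in the relation eliminates $r(-1)$. After rescaling $\xi$ by a unit, what remains is
\[
 (-1)^k\bar p(u)\bar p(-u)\bar r(u)=u^N,
\]
together with $\xi^2=\bar r(0)$ and $\bar p(0)\xi=0$ in type $D$. This is Borel's presentation of $H^*(X)$. So $\mathcal R/Q\to K(X)$ is an isomorphism.

We conclude by Nakayama's lemma, as in \cite{Nak}. The map $\mathcal R\to QK(X)$ is surjective by completeness. Its kernel $\mathfrak k$ satisfies $\mathfrak k=Q\mathfrak k$, because $QK(X)$ has no $Q$-torsion. Hence $\mathfrak k=0$.
\end{proof}

\section{Plane Curves and Reduced Points}

\subsection{Points and variations}

Fix a point of $\Spec QK(X)_\K$, that is, a $\C[[Q]]$-algebra homomorphism $\varphi:QK(X)\to\K$. We keep the letters $p,r,\xi,e,t$ for their images under $\varphi$. Since $QK(X)$ is local and finite over $\C[[Q]]$, the coefficients of $p$ and $r$ differ from \eqref{origin} by series of positive valuation. In particular, $p(0)$, $p(-1)$ and $r$ are nonzero, and $e-1$ has positive valuation.

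\begin{mydef}
A \emph{variation} at $\varphi$ is a $\C$-linear map $\delta:QK(X)\to\K$ such that $\delta(ab)=\varphi(a)\delta b+\varphi(b)\delta a$. The \emph{Novikov variation} is $\delta_0:=Q\partial_Q\circ\varphi$.
\end{mydef}

Variations form a $\K$-vector space. The tangent vectors to $\Spec QK(X)_\K$ at $\varphi$ are the $\C[[Q]]$-linear ones. The point is reduced exactly when it has no nonzero tangent vector. We extend variations to rational functions of $z$ by $\delta z=0$, and reserve $d$ for the differential in $z$.

Let $m$ and $\nu$ be the orders of vanishing at $z=1$ of $p,r\in\K[z]$. The symmetry of $r$ gives $\nu\equiv N\pmod2$.

\begin{mydef}
The point $\varphi$ is \emph{degenerate} if $m\geq1$ and $m+\nu+\eps\geq2$. A variation $\delta$ is \emph{admissible} if $\delta p/p$ is regular at $z=1$.
\end{mydef}

The Novikov variation is always admissible, since it acts on $\K[z]$ coefficientwise.

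\begin{lem}\label{admissible}
Suppose $\varphi$ is not degenerate. Then every variation is admissible, and a tangent vector with $\delta p=0$ is zero.
\end{lem}

\begin{proof}
Regard $\varphi+\eta\delta$ as a solution of the relations over $\K[\eta]/(\eta^2)$. We must show that $(z-1)^m$ divides $p$ over this ring. We may assume $m\geq1$. Then $\eps=-1$, and $(m,\nu)$ is $(1,1)$, $(1,0)$ or $(2,0)$.

If $\nu=1$, then $N$ is odd and $r=(1-z)r_1$. Divide \eqref{relation} by $1-z$ and set $z=1$. This gives
\[
 p(1)\bigl(4t+p(1)r_1(1)\bigr)=0.
\]
The second factor is a unit because $p(1)$ is nilpotent. So $p(1)=0$.

If $\nu=0$, we are in type $D$ and $\xi$ is a unit. Then $p(1)=0$ by \eqref{relationD}, and we write $p=(z-1)p_1$. When $m=2$, divide \eqref{relation} by $(1-z)^2$ and set $z=1$. This gives
\[
 p_1(1)\bigl(4t-p_1(1)r(1)\bigr)=0,
\]
so $p_1(1)=0$ in the same way.

Finally, suppose $\delta$ is a tangent vector with $\delta p=0$. Then $\delta r=0$ by \eqref{relation}. In type $D$, one of $p(1)$ and $\xi$ is a unit, so \eqref{relationD} gives $\delta\xi=0$. These elements generate $QK(X)$ over $\C[[Q]]$.
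\end{proof}

\subsection{A logarithmic form}

Put $\Phi(z):=(1-z)^N(1-z^2)^{\eps}$ and $\Sigma:=\{0,\infty,1,-1\}\subset\PP^1_\K$. The plane curve attached to $\varphi$ has coordinates
\[
 A(z):=\frac{t\,z^kp^*(z)}{\Phi(z)},\qquad B(z):=A(1/z)=-(-1)^N\,\frac{t\,z^hp(z)}{\Phi(z)} .
\]
Their orders at the points of $\Sigma$ are all nonzero:
\begin{equation}\label{orders}
\begin{array}{c|cccc}
 z&0&\infty&1&-1\\ \hline
 \operatorname{ord}A&k&h&-(N+\eps-m)&-\eps\\
 \operatorname{ord}B&h&k&-(N+\eps-m)&-\eps
\end{array}
\end{equation}
Here $N+\eps-m\geq2$. Outside $\Sigma$, both functions are regular. The relation \eqref{relation} becomes
\begin{equation}\label{AB}
 1-A-B=\frac{pp^*r}{(1-z)^N}.
\end{equation}

For a variation $\delta$, define
\[
 \theta(\delta):=\frac{\delta A}{A}\,\frac{dB}{B}-\frac{\delta B}{B}\,\frac{dA}{A},
 \qquad
 \kappa(\delta):=(h-k)\frac{\delta Q}{Q}-h\,\frac{\delta e}{e}.
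\]

\begin{lem}\label{charts}
Let $z_0\notin\Sigma$. Then $A$ and $B$ do not both vanish at $z_0$. Moreover, there are rational expressions $F_1,F_2$ in $A$ and $B$, with complex coefficients, such that for every variation $\delta$:
\begin{enumerate}[(i)]
\item the functions $F_i$ and $\delta F_i$ are regular at $z_0$;
\item $\theta(\delta)$ equals $\delta F_1\,dF_2-\delta F_2\,dF_1$ times a function that is a unit at $z_0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $A(z_0)B(z_0)\neq0$, take $F_1=A$ and $F_2=B$. By symmetry, it remains to treat $B(z_0)=0$. By \eqref{AB},
\[
 U:=\frac{1-A}{B}=1-(-1)^N\,\frac{(1-z^2)^\eps p^*r}{t\,z^h}.
\]
This identity follows from the relations, so we may apply $\delta$ to it. Thus $U$ and $\delta U$ are regular at $z_0$. From $A=1-BU$ we get $A(z_0)=1$ and
\[
 \theta(\delta)=\frac{\delta A\,dB-\delta B\,dA}{AB}=\frac{\delta B\,dU-\delta U\,dB}{A}.
\]
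Take $F_1=B$ and $F_2=U$.
\end{proof}

\begin{prop}\label{form}
If $\delta$ is admissible, then $\delta A/A$ is regular on $\Sigma$, and $\theta(\delta)=\kappa(\delta)\,dz/z$.
\end{prop}

\begin{proof}
The functions
\[
 \frac{\delta A}{A}=\frac{\delta t}{t}+\frac{\delta p^*}{p^*},\qquad
 \frac{\delta B}{B}=\frac{\delta t}{t}+\frac{\delta p}{p}
\]
are regular on $\Sigma$. So $\theta(\delta)$ has at most simple poles there, and by Lemma~\ref{charts} it has no other poles.

These two functions are exchanged by $z\mapsto1/z$, so they agree at $z=\pm1$. The orders of $A$ and $B$ also agree at these points. Hence the residues of $\theta(\delta)$ at $\pm1$ vanish, and $\theta(\delta)$ is a multiple of $dz/z$. Since $p^*(0)=1$ and $tp(0)=-Q$, its residue at $0$ is $h\,\delta t/t-k\,\delta Q/Q=\kappa(\delta)$.
\end{proof}

\subsection{A criterion for reducedness}

\begin{lem}\label{degenerate}
If $\varphi$ is degenerate, then $\kappa(\delta_0)=0$.
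\end{lem}

\begin{proof}
Let $\rho=-B/A$. By \eqref{AB},
\[
 1-\rho=\frac1A-\frac{(1-z^2)^\eps\,p\,r}{t\,z^k}.
\]
The two terms vanish at $z=1$ to orders $N+\eps-m$ and $m+\nu+\eps$, both at least $2$. So $d\rho$ vanishes at $z=1$, and $\delta_0\rho$ vanishes there to order at least $2$. It follows that
\[
 \theta(\delta_0)=\frac{\delta_0A}{A}\,\frac{d\rho}{\rho}-\frac{\delta_0\rho}{\rho}\,\frac{dA}{A}
\]
vanishes at $z=1$. Now apply Proposition~\ref{form}.
\end{proof}

\begin{thm}\label{criterion}
If $\kappa(\delta_0)\neq0$, then $\varphi$ is a reduced point.
\end{thm}

\begin{proof}
By Lemmas~\ref{degenerate} and~\ref{admissible}, the point is not degenerate and all variations are admissible. Let $\delta'$ be a tangent vector, and put
\[
 \delta:=\delta'-\frac{\kappa(\delta')}{\kappa(\delta_0)}\,\delta_0 .
\]
Then $\theta(\delta)=0$ by Proposition~\ref{form}. Since $A$ is nonconstant, there is a rational vector field $v$ on $\PP^1_\K$ with $\delta A=v(A)$ and $\delta B=v(B)$.

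Let $z_0\notin\Sigma$, and take $F_1,F_2$ from Lemma~\ref{charts}. They satisfy $\delta F_i=v(F_i)$. The form $\theta(\delta_0)=\kappa(\delta_0)\,dz/z$ does not vanish at $z_0$, so one of the $dF_i$ does not vanish at $z_0$. Hence $v$ is regular at $z_0$.

At each point of $\Sigma$, the form $dA/A$ has a pole by \eqref{orders}, while $v(A)/A=\delta A/A$ is regular. So $v$ vanishes on $\Sigma$. A regular vector field on $\PP^1$ with four zeros is zero.

Thus $\delta(tp^*)=0$. Setting $z=0$ gives $\delta t=0$, and then $\delta p=0$ and $\delta Q=0$. Since $\delta'Q=0$ and $\delta_0Q=Q$, this forces $\kappa(\delta')=0$. Hence $\delta'=\delta$, and $\delta'=0$ by Lemma~\ref{admissible}.
\end{proof}

\begin{cor}\label{generic}
If $h\neq k$, then $QK(X)$ is generically semisimple.
\end{cor}

\begin{proof}
At every point, $\kappa(\delta_0)=(h-k)-h\,Q\partial_Q e/e$. The last term has positive valuation, so $\kappa(\delta_0)\neq0$.
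\end{proof}

\section{The Three Remaining Series}

In this section $h=k$, that is, $N=3k-2\eps$. Then $N\equiv k\pmod 2$, so the bracket in \eqref{relation} vanishes when $p=(z-1)^k$. Therefore \eqref{origin} solves the relations for all $Q$. By Theorem~\ref{presentation}, it defines a point $\varphi_0$ of $\Spec QK(X)_\K$. It is the only point with $p=(z-1)^k$.

\subsection{The other points are reduced}

\begin{prop}\label{others}
If $\kappa(\delta_0)=0$ at a point $\varphi$, then $\varphi=\varphi_0$.
\end{prop}

\begin{proof}
We first show that the image of the curve $(A,B)$ does not depend on $Q$. Since $\theta(\delta_0)=0$, there is a rational vector field $v$ such that the derivation $Q\partial_Q-v$ of $\K(z)$ kills both $A$ and $B$. Let $f$ be the irreducible polynomial over $\K$ with $f(A,B)=0$, scaled to have one coefficient equal to $1$. Applying the derivation gives $(Q\partial_Qf)(A,B)=0$. So $Q\partial_Qf$ is a scalar multiple of $f$, and the scaling forces it to be zero. Thus $f$ has complex coefficients.

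Let $\Gamma$ be the smooth projective complex curve birational to $\{f=0\}$. We have a finite map $\psi:\PP^1_\K\to\Gamma_\K$ and functions $a,b\in\C(\Gamma)$ with $A=a\circ\psi$ and $B=b\circ\psi$. By \eqref{orders} and Lemma~\ref{charts}, $\Sigma$ is exactly the set where $(A,B)$ equals $(0,0)$ or $(\infty,\infty)$. Hence $\Sigma$ is a union of fibers of $\psi$, lying over complex points of $\Gamma$.

Suppose $\deg\psi=1$. The coordinate $z$ is determined by taking the values $0,1,\infty$ at three complex points of $\Gamma$, so it is defined over $\C$. Then $B\in\C(z)$. This is impossible, since $B=\pm Qz^h+\cdots$ at $z=0$.

So $\deg\psi>1$. Because $A$ has order $-\eps$ at $-1$, the map $\psi$ is unramified there, and $a$ has order $-\eps$ at $\psi(-1)$. The fiber through $-1$ must therefore contain another point of $\Sigma$.

If $\eps=1$, that point is a pole of $A$, so it is $z=1$. Then $a$ has a single simple pole, and so has degree one. The zeros of $A$ form a single fiber of $\psi$. This fiber contains $0$, so it lies in $\Sigma$. Hence every root of $p^*$ lies in $\Sigma$, which gives $p=(z-1)^k$.

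If $\eps=-1$, that point is $0$ or $\infty$. The involution $z\mapsto1/z$ exchanges $A$ and $B$, so it permutes the fibers of $\psi$. It fixes $-1$, so the fiber through $-1$ is $\{-1,0,\infty\}$. Since $a$ is a local coordinate at $\psi(-1)$, the table \eqref{orders} gives $\deg\psi=2k+1$. This number divides $\deg A=N-1-m=3k+1-m$, where $0\leq m\leq k$. Hence $m=k$, and again $p=(z-1)^k$.
\end{proof}

\subsection{The length of the special point}

\begin{prop}\label{length}
Put $a=\lfloor k/2\rfloor$. The length of $QK(X)_\K$ at $\varphi_0$ is
\[
 \binom{2a-1}{a},\qquad \binom{2a+1}{a},\qquad \frac{3a+1}{a+1}\binom{2a}{a}
\]
in the symplectic, odd orthogonal and even orthogonal cases respectively.
\end{prop}

\begin{proof}
Take the algebra of Theorem~\ref{presentation} before completion, and extend its scalars to the henselian ring $\C[[Q]]$. The point \eqref{origin} is isolated in the closed fiber, so $QK(X)$ is a direct factor of this algebra. We may therefore compute the length from the relations, regarded as equations over $\K$ near \eqref{origin}.

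Use the coordinates \eqref{cayley}. Write $\bar p=E+O$, where $E$ has the parity of $k$ and $O$ has the opposite parity. After multiplication by $2^{-N}(1+u)^N$, the relation \eqref{relation} reads
\begin{equation}\label{local}
 u^N+\tau\,u^{-\eps}(1-u^2)^k\,O=\gamma\,(E^2-O^2)\,\bar r .
\end{equation}
Here $\tau$ is a nonzero constant times $t\,p(-1)$, and $\gamma=(-1)^k2^{-N}p(-1)^2r(-1)$. Both are units, and $\gamma=1$ at $\varphi_0$. The coefficient of $u^N$ eliminates $r(-1)$.

What remains are $n$ equations, the coefficients of $u^{N-2j}$ for $1\leq j\leq n$. The $n$ variables are the coefficients of $O$ and the non-leading coefficients of $E$ and $\bar r$; all vanish at $\varphi_0$. In type $D$ we also have the variable $\xi$ and, after rescaling it, the equations $\xi^2=\bar r(0)$ and $E(0)\xi=0$. These imply the equation with $j=n$, which we then discard.

\smallskip
\emph{Initial forms.}
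Give the coefficient of $u^l$ in $E$, $\bar r$ and $O$ the weight $k-l$, $N-2k-l$ and $N-l+\eps$ respectively. Give $\xi$ the weight $n-k$. Since $N+\eps>k$, the terms of lowest weight in the coefficient of $u^{N-2j}$ in \eqref{local} have weight $2j$. They form the corresponding coefficient of
\begin{equation}\label{initial}
 u^N+\tau_0\,u^{-\eps}O=E^2\,\bar r,
\end{equation}
where $\tau_0\in\K^*$ is the value of $\tau$ at $\varphi_0$. The two extra equations in type $D$ are homogeneous, of weights $2(n-k)$ and $n$.

We claim that these homogeneous equations have only the trivial solution. Given a solution, put $g=\tau_0u^{-\eps}O$, so that $\deg g\leq k-1-\eps$. Applying $N-u\partial_u$ to \eqref{initial} gives
\[
 Ng-ug'=E\,\bigl(NE\bar r-2uE'\bar r-uE\bar r'\bigr).
\]
The right side is divisible by $E$, which has degree $k$. If $\eps=-1$, then $E(0)\bar r(0)=0$, so it is divisible by $uE$. In either case, comparing degrees gives $Ng=ug'$, hence $g=0$. Then $E^2\bar r=u^N$, and all the variables vanish.

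\smallskip
\emph{The count.}
The initial forms are thus a regular sequence, so they generate the initial ideal. The length is the product of the weights of the equations divided by the product of the weights of the variables. The coefficients of $E$ have weights $2,4,\dots,2a$, and those of $\bar r$ have weights $2,4,\dots,2(n-k)$.

In the symplectic case, $n=3a-1$, and the coefficients of $O$ have weights $2j$ for $n-a<j\leq n$. The length is
\[
 \frac{(n-a)!}{a!\,(n-2a)!}=\binom{2a-1}{a}.
\]
In the odd orthogonal case, $n=3a+2$, and they have weights $2j$ for $n-a\leq j\leq n$. The length is
\[
 \frac{(n-a-1)!}{a!\,(n-2a-1)!}=\binom{2a+1}{a}.
\]
In type $D$, $n=3a+1$, and they have weights $2j$ for $n-a\leq j\leq n-1$. Including $\xi$ and its two equations, the length is
\[
 \frac{n\,(n-a-1)!}{a!\,(n-2a)!}=\frac{3a+1}{a+1}\binom{2a}{a}.\qedhere
\]
\end{proof}

\subsection{Proof of the classification}

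Proposition~\ref{easy} and Corollary~\ref{generic} prove generic semisimplicity for all classical Grassmannians except the isotropic ones with $N=3k-2\eps$. For those, Proposition~\ref{others} and Theorem~\ref{criterion} show that every point other than $\varphi_0$ is reduced. By Proposition~\ref{length}, the point $\varphi_0$ has length one only for $\IG(2,4)$ and $\OG(1,5)$, which are both the three-dimensional quadric. The other cases and their lengths make up the table in the introduction. \qed

\section{Applications}

\subsection{The second Chern character}

The number $h-k$ has a geometric meaning. In $K(X)$, the tangent bundle equals $S^\vee\otimes(V-S)$ minus $\wedge^2S^\vee$ or $\operatorname{Sym}^2S^\vee$. This gives
\[
 \ch_2(T_X)=(h-k)\,\ch_2(S)+\tfrac12c_1(S)^2 .
\]

\begin{cor}
Let $X$ be a classical Grassmannian. Then $QK(X)$ is not generically semisimple if and only if $X$ is $2$-Fano and not Hermitian symmetric.
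\end{cor}

\begin{proof}
The classical Grassmannians that are not Hermitian symmetric are $\IG(k,N)$ with $k\geq2$ and $N>2k$, and $\OG(k,N)$ with $k\geq2$ and $N\geq2k+3$. By \cite[\S5]{AC}, these are $2$-Fano exactly when $N=3k-2$ and $N=3k+2$ respectively. This is the list in the theorem.
\end{proof}

\subsection{Grassmannians of isotropic lines}

The small quantum cohomology rings of $\IG(2,2n)$ for $n\geq3$ and of $\OG(2,2n)$ for $n\geq4$ are never semisimple. Each has a factor equal to the Milnor algebra of a simple singularity, of type $A_{n-1}$ and $D_n$ respectively \cite{CKMPS,PS}. The case $k=2$ of the theorem shows that this factor splits into reduced points in quantum $K$-theory, with one exception.

\begin{cor}
The ring $QK(\IG(2,2n))$ is generically semisimple for all $n\geq2$, and $QK(\OG(2,2n))$ is generically semisimple for all $n\geq5$. The spectrum of $QK(\OG(2,8))_\K$ consists of twenty reduced points and one point of length four.
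\end{cor}

\end{document}
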